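\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\AL}{\A_{\mathrm{L}}}
\newcommand{\AR}{\A_{\mathrm{R}}}
\newcommand{\timesi}{\overset{\tin}{\times}}
\newcommand{\timeso}{\overset{\tout}{\times}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that waves do not interact\\ in M\"obius covariant nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanimoto proved that the massless waves of a two-dimensional M\"obius covariant net have trivial S-matrix. We give a short and elementary proof. A single special conformal transformation moves an outgoing asymptotic field into a double cone without changing the vector it creates from the vacuum. By the Reeh-Schlieder property, the resulting operator equals both the outgoing and the incoming field. The description of collision states by chiral observables follows as a corollary.
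\end{abstract}

\section{Introduction}

Massless excitations in two spacetime dimensions travel without dispersion, either to the right or to the left. Buchholz \cite{Buchholz} called them waves and constructed their collision theory from local observables. Dybalski and Tanimoto \cite{DT} found that the resulting S-matrix is trivial for chiral nets, and Tanimoto \cite[Theorem 3.5]{Tanimoto} showed that it is trivial for every M\"obius covariant net. The purpose of this note is to simplify the proof of the latter theorem, under the same hypotheses.

We know of two earlier proofs, both in \cite{Tanimoto}, and both begin with the classification of positive-energy representations of the M\"obius group. The first adapts an argument of Buchholz and Fredenhagen \cite{BF}. It writes a wave as a weak limit of dilated vectors and computes the overlap of incoming and outgoing states, using three timelike separated regions. The second is shorter, but rests on a lemma of Rehren \cite[Lemma 2.3]{Rehren}, whose proof he credits to Buchholz. There, chiral observables are constructed by averaging over dilations, extracting a weak limit point and proving its invariance. The stronger statement that the asymptotic fields themselves coincide is obtained in \cite[Section 5.2]{Tanimoto} with the further help of the Bisognano-Wichmann property and Takesaki's theorem.

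Our observation is that no second limiting procedure is needed once the asymptotic field has been defined. This field is localized in a half-infinite lightlike band, and one special conformal transformation maps the whole band onto a double cone. The transformation acts trivially on the wave which the field creates. We thus obtain a local operator creating the same wave, and it can be compared directly with the fields at both ends of time. This proves the stronger statement at once, without classification of representations, weak compactness or modular theory. Rehren's lemma becomes a consequence.

The other ingredients are known. The plan of comparing both asymptotic fields with one local operator, through the separating property of the vacuum, is that of \cite[Section 5.2]{Tanimoto}, where the operator comes from a conditional expectation. Conformal transformations of asymptotic fields are also used in four dimensions in \cite{Tanimoto4d}. The invariance of waves is an instance of a classical result of Mautner and Moore \cite{Mautner,Moore}, for which we include a proof of a few lines.

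Section \ref{preliminaries} contains the definitions and the construction of asymptotic fields. The theorem is proved in Section \ref{noninteraction}. In Section \ref{subspace} we deduce the description of the space of collision states, and Section \ref{concluding} comments on the hypotheses.

\section{Preliminaries}\label{preliminaries}

\subsection{M\"obius covariant nets}

On Minkowski space we use the coordinates $u=(a_0-a_1)/2$ and $v=(a_0+a_1)/2$. Two points are spacelike separated when $(u-u')(v-v')<0$. A {\bf double cone} is a product $I\times J$ of bounded open intervals.

A {\bf Poincar\'e covariant net} is a family of von Neumann algebras $\A(O)$ on a Hilbert space $\HH$, indexed by bounded open regions, which is isotonous, local and additive. It is covariant under a continuous positive-energy unitary representation $U$ of the Poincar\'e group. There is an invariant unit vector $\Omega$, unique up to a phase, which is cyclic for the net. Elements of the algebras $\A(O)$ are called {\bf local}. We use the standard {\bf Reeh-Schlieder property} of such nets \cite{Baumgaertel}: $\Omega$ is cyclic and separating for the algebra of every double cone.

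Let $G$ be the universal covering group of $\mathrm{PSL}(2,\RR)$. The two factors of $G\times G$ act locally on $u$ and $v$ by linear fractional transformations. The net is {\bf M\"obius covariant} if $U$ extends to a continuous unitary representation of $G\times G$ such that $\Ad U(g)(\A(O))=\A(gO)$ for all $g$ in a neighborhood of the identity, which may depend on $O$.

The algebra of an unbounded region is generated by those of its bounded subregions. We need this for the {\bf half-bands} $I\times(a,\infty)$ and $I\times(-\infty,a)$, with $I$ bounded. Two facts are immediate.
\begin{itemize}
\item[(A)] If $B$ is a half-band, then $\Omega$ is cyclic for $\A(B)'$, hence separating for $\A(B)$. Indeed, $B$ is spacelike separated from some double cone.
\item[(B)] Let $\A$ be M\"obius covariant, and suppose that a one-parameter subgroup $g_s$ of $G\times G$ keeps the closure of a double cone $D$ inside $\RR^2$ for $0\le s\le s_0$. Then $\Ad U(g_{s_0})(\A(D))=\A(g_{s_0}D)$, because $s\mapsto\Ad U(g_{-s})(\A(g_sD))$ is locally constant.
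\end{itemize}

\subsection{Scattering theory of waves}

Let $T_+(t)$ and $T_-(t)$ represent the translations $v\mapsto v+t$ and $u\mapsto u+t$, respectively. The spaces of {\bf waves} $\HH_\pm$ consist of the vectors fixed by all $T_\pm(t)$, and $P_\pm$ are the projections onto them. Fix $0<\varepsilon<1$ and a smooth symmetric function $h\ge0$ of integral $1$. For a local operator $x$, put
\[
x_\pm(h_\T)=\int dt\,h_\T(t)\Ad T_\pm(t)(x),\qquad
h_\T(t)=|\T|^{-\varepsilon}h\bigl(|\T|^{-\varepsilon}(t-\T)\bigr).
\]
The {\bf asymptotic fields} are
\[
\Phi^\tout_\pm(x)=\slim_{\T\to\infty}x_\pm(h_\T),\qquad
\Phi^\tin_\pm(x)=\slim_{\T\to-\infty}x_\pm(h_\T).
\]
Statements about ``$+$'' turn into statements about ``$-$'' when $u$ and $v$ are exchanged, so we treat only the former. For completeness we recall the standard proof that the limits exist (cf.\ \cite{DT}). It does not involve M\"obius covariance.

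\begin{lemma}[\cite{Buchholz}]\label{fields}
For $x\in\A(I\times(-r,r))$ the limits $\Phi^\tout_+(x)$ and $\Phi^\tin_+(x)$ exist, and
\begin{gather*}
\Phi^\tout_+(x)\in\A(I\times(-r,\infty)),\qquad \Phi^\tin_+(x)\in\A(I\times(-\infty,r)),\\
\Phi^\tout_+(x)\Omega=\Phi^\tin_+(x)\Omega=P_+x\Omega .
\end{gather*}
\end{lemma}
\begin{proof}
The function $p\mapsto\int dt\,h_\T(t)e^{itp}$ is bounded by $1$ and equals $1$ at $p=0$. For $p\ne0$ it tends to $0$ as $|\T|\to\infty$, by the Riemann-Lebesgue lemma. The spectral theorem gives $x_+(h_\T)\Omega\to P_+x\Omega$.

As $\T\to\infty$, the integral of $h_\T$ over $t<0$ tends to $0$, so we may restrict the integral defining $x_+(h_\T)$ to $t\ge0$. The restricted integrals form a bounded family in $\A(B)$, where $B=I\times(-r,\infty)$. They converge on $\Omega$, hence on the dense subspace $\A(B)'\Omega$, hence strongly. For $\T\to-\infty$ one restricts to $t\le0$ instead.
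\end{proof}

Given $\xi_\pm\in\HH_\pm$, choose local operators $x_n,y_n$ with $P_+x_n\Omega\to\xi_+$ and $P_-y_n\Omega\to\xi_-$. The {\bf collision states} of \cite{Buchholz} are the limits
\begin{equation}\label{states}
\xi_+\timesi\xi_-=\lim_n\Phi^\tin_+(x_n)\Phi^\tin_-(y_n)\Omega,\qquad
\xi_+\timeso\xi_-=\lim_n\Phi^\tout_+(x_n)\Phi^\tout_-(y_n)\Omega,
\end{equation}
which do not depend on this choice. Their closed linear spans are denoted by $\HH^\tin$ and $\HH^\tout$. The {\bf S-matrix} is the isometry $S:\HH^\tout\to\HH^\tin$ which sends $\xi_+\timeso\xi_-$ to $\xi_+\timesi\xi_-$.

\section{Noninteraction of waves}\label{noninteraction}

\subsection{Translation-invariant vectors}

We denote by $\tau_t$ and $\sigma_s$ the one-parameter subgroups of $G$ of translations and special conformal transformations:
\[
\tau_t(v)=v+t,\qquad \sigma_s(v)=\frac{v}{1+sv}.
\]
They lift the matrix groups $\bigl(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\bigr)$, and together they generate $G$. The next lemma is classical. It is usually proved by way of dilations (see, e.g., \cite[Lemma A.12]{JN}), but one can also argue directly.

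\begin{lemma}[Mautner, Moore]\label{invariance}
Let $V$ be a continuous unitary representation of $G$. A vector $\xi$ fixed by all $V(\tau_t)$ is fixed by all $V(\sigma_s)$, and hence by $V(G)$.
\end{lemma}
\begin{proof}
For $c\ne0$, the element $g_c=\tau_{-1/c}\,\sigma_c$ satisfies
\[
\sigma_s\,g_c=g_c\,\tau_{-s/c^2}.
\]
Indeed, both sides are continuous lifts of the path $s\mapsto\bigl(\begin{smallmatrix}0&-1/c\\c&1-s/c\end{smallmatrix}\bigr)$, and they agree at $s=0$. So $V(g_c)\xi$ is fixed by all $V(\sigma_s)$. The same then holds for $\xi$, since
\[
\|V(g_c)\xi-\xi\|=\|V(\sigma_c)\xi-V(\tau_{1/c})\xi\|=\|V(\sigma_c)\xi-\xi\|\longrightarrow0\qquad(c\to0).\qedhere
\]
\end{proof}

In particular, $U(\id\times G)$ fixes every vector of $\HH_+$, including $\Omega$.

\subsection{Proof of noninteraction}

\begin{theorem}\label{main}
Let $\A$ be a M\"obius covariant net. Then $\Phi^\tin_\pm(x)=\Phi^\tout_\pm(x)$ for every local operator $x$. Consequently
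\[
\xi_+\timesi\xi_-=\xi_+\timeso\xi_-\qquad\text{for all }\xi_+\in\HH_+,\ \xi_-\in\HH_-,
\]
so that $\HH^\tin=\HH^\tout$ and $S$ is the identity.
\end{theorem}
\begin{proof}
Choose $I$ and $r>0$ with $x\in\A(I\times(-r,r))$. For $0\le s\le 1/(2r)$ the map $\sigma_s$ has no pole in $[-r,\infty)$, and $\sigma:=\sigma_{1/(2r)}$ maps $(-r,\infty)$ onto $(-2r,2r)$. Apply (B) to the double cones $I\times(-r,b)$, which exhaust $I\times(-r,\infty)$. Together with Lemma \ref{fields}, this gives
\begin{equation}\label{local}
X:=\Ad U(\id\times\sigma)\bigl(\Phi^\tout_+(x)\bigr)\in\A(I\times(-2r,2r)).
\end{equation}
By Lemma \ref{invariance}, $X\Omega=U(\id\times\sigma)P_+x\Omega=P_+x\Omega$. Therefore the operators
\[
X-\Phi^\tout_+(x)\in\A(I\times(-2r,\infty)),\qquad
X-\Phi^\tin_+(x)\in\A(I\times(-\infty,2r))
\]
both annihilate $\Omega$, and they vanish by (A). Thus $\Phi^\tin_+(x)=X=\Phi^\tout_+(x)$.

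Exchanging $u$ and $v$ gives $\Phi^\tin_-(x)=\Phi^\tout_-(x)$. The two sequences in \eqref{states} now agree term by term.
\end{proof}

\section{Subspace of collision states}\label{subspace}

Write $\Phi_\pm$ for the common value of $\Phi^\tin_\pm$ and $\Phi^\tout_\pm$. The proof above also shows that these fields are local. From this we recover \cite[Lemma 2.3]{Rehren} and \cite[Theorem 4.5]{Tanimoto}. Following \cite{Rehren}, define the {\bf chiral components} in a double cone $I\times J$ by
\[
\AL(I)=\A(I\times J)\cap U(\id\times G)',\qquad
\AR(J)=\A(I\times J)\cap U(G\times\id)'.
\]
Any two bounded intervals are related by a translation and a dilation. Hence, by (B), $\AL(I)$ does not depend on $J$, nor $\AR(J)$ on $I$. The two algebras commute, because $I\times(J+t)$ and $(I+t)\times J$ are spacelike separated for large $t$.

\begin{corollary}
For a M\"obius covariant net, $\Phi_+$ and $\Phi_-$ map $\A(I\times J)$ onto $\AL(I)$ and $\AR(J)$, respectively. Moreover,
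\[
\HH_+=\overline{\AL(I)\Omega},\qquad \HH_-=\overline{\AR(J)\Omega},\qquad
\HH^\tin=\HH^\tout=\overline{(\AL(I)\vee\AR(J))\Omega}.
\]
\end{corollary}
\begin{proof}
Let $x\in\A(I\times J)$, with $J\subset(-r,r)$. By \eqref{local}, $X=\Phi_+(x)$ lies in $\A(I\times(-2r,2r))$. For $g\in G$ near the identity, $\Ad U(\id\times g)(X)-X$ is local. It annihilates $\Omega$ by Lemma \ref{invariance}, so it is zero. Since $G$ is connected, $X\in\AL(I)$. Conversely, $\Phi_+$ is the identity on $\AL(I)$, whose elements commute with $T_+$.

It follows that $\AL(I)\Omega=P_+\A(I\times J)\Omega$, and this is dense in $\HH_+$ by the Reeh-Schlieder property. The same arguments apply to $\AR(J)$. We may thus take $x_n\in\AL(I)$ and $y_n\in\AR(J)$ in \eqref{states}, so $\HH^\tout$ is the closed span of $\AL(I)\AR(J)\Omega$. As the two algebras commute, the span of $\AL(I)\AR(J)$ is strongly dense in $\AL(I)\vee\AR(J)$.
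\end{proof}

\section{Concluding remarks}\label{concluding}

Positivity of energy and additivity entered our argument only through the Reeh-Schlieder property. Furthermore, covariance under one of the two copies of $G$ suffices for the triviality of $S$. The second copy alone gives $\Phi^\tin_+=\Phi^\tout_+$, and then
\[
\Phi^\tin_+(x)\Phi^\tin_-(y)\Omega=\Phi^\tout_+(x)P_-y\Omega=\Phi^\tout_+(x)\Phi^\tout_-(y)\Omega .
\]

Tanimoto points out that his first proof does not require the special conformal transformations to act geometrically, provided that $U$ extends to $G\times G$. Our comparison argument covers this case too, if $\sigma$ is replaced by a sequence of dilations, in the spirit of \cite{BF,Rehren,Tanimoto}.

\begin{proposition}
Let $\A$ be a Poincar\'e covariant net. Suppose that $U$ extends to a continuous unitary representation of $G\times G$ in which the dilations act covariantly on $\A$. Then the conclusions of Theorem \ref{main} hold.
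\end{proposition}
\begin{proof}
Let $\delta_n(v)=v/n$. The element $\id\times\delta_n$ is the product of a boost and a dilation, so it acts covariantly. For $x\in\A(I\times(-r,r))$ and $n\ge1$, put
\[
X_n=\Ad U(\id\times\delta_n)\Bigl(\frac1n\int_0^n dt\,\Ad T_+(t)(x)\Bigr)\in\A(I\times(-r,r+1)).
\]
The mean ergodic theorem and Lemma \ref{invariance} give $X_n\Omega\to P_+x\Omega$. Each of the sequences $X_n-\Phi^\tout_+(x)$ and $X_n-\Phi^\tin_+(x)$ is bounded, lies in the algebra of a fixed half-band, and tends to zero on $\Omega$. By (A) both tend to zero strongly. Hence $\Phi^\tin_+(x)=\Phi^\tout_+(x)$, and we conclude as in Theorem \ref{main}.
\end{proof}

The converse results of \cite{Tanimoto}, which derive chirality or M\"obius symmetry from asymptotic completeness by modular theory, are separate statements and are not reproved here.

\begin{thebibliography}{10}

\bibitem{Baumgaertel}
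H. Baumg\"artel, \emph{Operatoralgebraic methods in quantum field theory}, Akademie Verlag, Berlin, 1995.

\bibitem{Buchholz}
D. Buchholz, Collision theory for waves in two dimensions and a characterization of models with trivial S-matrix, \emph{Commun. Math. Phys.} {\bf 45} (1975), 1--8.

\bibitem{BF}
D. Buchholz and K. Fredenhagen, Dilations and interaction, \emph{J. Math. Phys.} {\bf 18} (1977), 1107--1111.

\bibitem{DT}
W. Dybalski and Y. Tanimoto, Asymptotic completeness in a class of massless relativistic quantum field theories, \emph{Commun. Math. Phys.} {\bf 305} (2011), 427--440, arXiv:1006.5430.

\bibitem{JN}
B. Janssens and K.-H. Neeb, Positive energy representations of gauge groups I: Localization, arXiv:2108.03501.

\bibitem{Mautner}
F. I. Mautner, Geodesic flows on symmetric Riemann spaces, \emph{Ann. of Math.} {\bf 65} (1957), 416--431.

\bibitem{Moore}
C. C. Moore, Ergodicity of flows on homogeneous spaces, \emph{Amer. J. Math.} {\bf 88} (1966), 154--178.

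\bibitem{Rehren}
K.-H. Rehren, Chiral observables and modular invariants, \emph{Commun. Math. Phys.} {\bf 208} (2000), 689--712, arXiv:hep-th/9903262.

\bibitem{Tanimoto}
Y. Tanimoto, Noninteraction of waves in two-dimensional conformal field theory, \emph{Commun. Math. Phys.} {\bf 314} (2012), 419--441, arXiv:1107.2662.

\bibitem{Tanimoto4d}
Y. Tanimoto, Massless Wigner particles in conformal field theory are free, \emph{Forum Math. Sigma} {\bf 2} (2014), e21, arXiv:1310.4744.

\end{thebibliography}

\end{document}
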